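\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\oD}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Trop}{\mathrm{Trop}}
\newcommand{\Or}{\mathrm{O}}

\begin{document}

\title{Long products and small cones in lossy gossip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brouwer, Draisma, and Frenk proved that the min-plus products of
$n\times n$ distance matrices form a finite polyhedral fan of dimension
$\binom n2$. We sharpen this theorem in two ways, both optimal up to a
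constant factor. First, the number of distance matrices needed in such a
product is $\Theta(n^3)$ in the worst case, and so is the number of lossy
phone calls. Second, the smallest maximal cone of the fan has dimension
$\Theta(n)$, and the dimensions of the maximal cones fill the whole range
up to $\binom n2$ with gaps of size $O(n)$. Both the number of calls and
the dimension of every maximal cone had been conjectured to be $\binom n2$.
\end{abstract}

\maketitle

\section{Introduction and results}

Suppose that Ann phones Ben over a line with loss $1$, and that Ben then
phones Cleo over a line with loss $2$. The loss with which each person's
gossip reaches each other person is recorded by the min-plus product
\[
\begin{bmatrix}0&1&\infty\\1&0&\infty\\\infty&\infty&0\end{bmatrix}
\odot
\begin{bmatrix}0&\infty&\infty\\\infty&0&2\\\infty&2&0\end{bmatrix}
=
\begin{bmatrix}0&1&3\\1&0&2\\\infty&2&0\end{bmatrix}.
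\]
Someone who sees only the right-hand side can still tell what happened.
Ann never spoke to Cleo, because a call carries gossip both ways and
Cleo's gossip did not reach Ann. So Ann's gossip went through Ben, and Ben
spoke to Ann first. This paper is about how much of its history such a
matrix can remember.

Let $D_n$ be the cone of real, non-negative, symmetric $n\times n$
matrices with zero diagonal that satisfy the triangle inequalities. A
\emph{call} between $i$ and $j$ of \emph{weight} $a\in[0,\infty]$ is the
matrix $C_{ij}(a)$ with zero diagonal, with $a$ at $(i,j)$ and $(j,i)$,
and with $\infty$ elsewhere. Under $\odot$ the calls generate the
\emph{lossy gossip monoid} $G_n$. The main theorem of Brouwer, Draisma,
and Frenk \cite[Theorem 1.1 and Proposition 2.6]{BDF} says that
\[
F_n:=\{A_1\odot\cdots\odot A_k \mid k\geq1,\ A_1,\ldots,A_k\in D_n\}
\]
is the support of a finite polyhedral fan of dimension $\binom n2$, that
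$F_n=G_n\cap\RR^{n\times n}$, and that $G_n$ is the closure of $F_n$ in
$[0,\infty]^{n\times n}$.

Our first result makes the finiteness in that theorem quantitative. Let
$\kappa(n)$ be the least $k$ such that every element of $F_n$ is a product
of at most $k$ elements of $D_n$. Let $\lambda(n)$ be the least $k$ such
that every element of $G_n$ is a product of at most $k$ calls.

\begin{thm}\label{thm:length}
Both $\kappa(n)$ and $\lambda(n)$ are $\Theta(n^3)$. More precisely, if
$u:=\lfloor (n-6)/144\rfloor$ is at least $2$, then
\[
24u^2(u-1)\leq\kappa(n)\leq\lambda(n)\leq n^2(n-1)/2 .
\]
\end{thm}

The last inequality is \cite[Lemma 2.4]{BDF}; our contribution is the
lower bound. In \cite{BDF} it is shown that $\lambda(n)=\binom n2$ for
$n\leq5$, and this is conjectured for all $n$. By
Theorem~\ref{thm:length}, the conjectured bound is too small by a factor
of order $n$, and it remains so if arbitrary metrics are allowed in place
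of calls.

Our second result concerns the dimension. A cone of a fan is
\emph{maximal} if it is contained in no other cone. The set of dimensions
of the maximal cones depends only on the support of the fan.

\begin{thm}\label{thm:cones}
Let $n\geq2$. In any polyhedral fan with support $F_n$, every maximal cone
has dimension at least $n-1$, and some maximal cone has dimension at most
$12n$. Moreover, for each integer $e$ with $0\leq e\leq\binom n2$ there is
a maximal cone whose dimension lies in $[e,e+13n]$.
\end{thm}

The fan is pure for $n\leq5$, and was conjectured to be pure for all $n$
\cite{BDF}. We see that it is not pure for $n\geq26$. The dimension bound
in \cite{BDF} comes from the inclusion of $G_n$ in the tropicalised
orthogonal group $\Trop(\Or_n)$, and we obtain a negative answer to
\cite[Question 9.5]{BDF} about that inclusion.

\begin{cor}\label{cor:trop}
For $n\geq26$ there is a matrix in $\Trop(\Or_n)\cap[0,\infty]^{n\times n}$
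that cannot be obtained from an element of $G_n$ by permuting rows.
\end{cor}

The closest earlier result is \cite[Lemma 2.5]{BDF}, which exhibits a
product of $\binom{n+1}3$ calls from which no factor can be deleted. We
borrow from it the idea of running along one path many times, with weights
on widely separated scales. That lemma does not bound $\lambda(n)$,
because the same matrix may have an entirely different, shorter
factorisation. The quadratic lower bounds for temporal spanners and
distance preservers in \cite{AF,BDGLR} likewise concern deleting calls
from a given sequence. Here we must control all factorisations at once.
For ordinary gossip, matrices whose entries constrain all factorisations
are used by Fenner, Johnson, and Kambites \cite{FJK} to prove
NP-completeness; see \cite{EMM,CMV} for related realisation problems.

Section~\ref{sec:prel} translates products into routes. In
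Section~\ref{sec:schedule} we construct a long sequence of calls, and in
Section~\ref{sec:rigid} we show that every factorisation of its product
must imitate it. This proves Theorem~\ref{thm:length}.
Section~\ref{sec:cones}, which relies only on Section~\ref{sec:prel},
contains the proofs of Theorem~\ref{thm:cones} and
Corollary~\ref{cor:trop}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prel}

We write $A(x,y)$ for the entries of a matrix $A$, call its indices
\emph{vertices}, and put $[u]:=\{1,\ldots,u\}$. Let $\oD_n$ be the closure
of $D_n$ in $[0,\infty]^{n\times n}$; it contains all calls. A \emph{word}
is a sequence $w=(M_1,\ldots,M_\ell)$ in $\oD_n$. A \emph{route} in $w$
from $x_0$ to $x_r$ consists of \emph{hops} $x_0\to x_1\to\cdots\to x_r$,
with $x_{i-1}\neq x_i$, made at \emph{times}
$1\leq\tau_1\leq\cdots\leq\tau_r\leq\ell$. The $i$-th hop has \emph{cost}
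$M_{\tau_i}(x_{i-1},x_i)$, which we require to be finite, and the cost of
the route is the sum of these. The route \emph{arrives} at $x_i$ at time
$\tau_i$ and \emph{leaves} it at time $\tau_{i+1}$.

A route is \emph{optimal} if it has minimal cost among the routes with its
start and end, its vertices are distinct, and its times increase strictly.
For optimal routes $P,P'$ we write $P\prec_xP'$ if $P$ leaves $x$ strictly
before $P'$ arrives at $x$.

\begin{lm}\label{lm:routes}
Let $w$ be a word with product $A$.
\begin{enumerate}
\item The entry $A(x,y)$ is the minimal cost of a route from $x$ to $y$.
If it is finite, then an optimal route exists.
\item A hop $x\to y$ can be reversed to a hop $y\to x$ with the same time
and cost. This cost is at least $\max\{A(x,y),A(y,x)\}$.
\item Suppose that an optimal route $P'$ starts at $x'$ and arrives at $x$
at cost $a'$, and that an optimal route $P$ leaves $x$ and continues to
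$y$ at cost $a$. If $a'+a<A(x',y)$, then $P\prec_xP'$.
\end{enumerate}
\end{lm}

\begin{proof}
By the definition of $\odot$, the entry $A(x,y)$ is the minimal cost of a
route with strictly increasing times. Cutting out closed parts of a route
does not increase its cost. By the triangle inequality, neither does
merging hops made at the same time. This proves (a), and (b) follows from
the symmetry of the factors. If the conclusion of (c) failed, then the two
pieces would form a route from $x'$ to $y$ of cost $a'+a$.
\end{proof}

\begin{lm}\label{lm:kappa}
For $n\geq2$ we have $\kappa(n)\leq\lambda(n)$, and every element of $G_n$
is the product of a word of length $\kappa(n)$.
\end{lm}

\begin{proof}
Write $A\in F_n$ as a product of at most $\lambda(n)$ calls, and let $T$
exceed all entries of $A$. In each factor, replace the entries larger than
$T$ by $T$. This turns the factors into elements of $D_n$ and does not
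change the product. For the second statement, the set of products of words
of length $\kappa(n)$ is compact. It contains $F_n$, since words can be
padded with the tropical identity matrix. Hence it contains $G_n$.
\end{proof}

\section{A long schedule}\label{sec:schedule}

Fix $u\geq2$ and put $m:=8u$. We will define a word $w_0$ of calls on
$144u+6$ vertices; any further vertices make no calls at all. The word is
divided into $u$ days, and on each day a chain of calls winds $u$ times
around a circle. Each of these rounds lets gossip travel one step
backwards around the circle, and a round that skipped a vertex would let
it travel further. To detect this, we inject gossip from extra vertices
every morning and collect it every evening. Rotating the schedule from day
to day allows the same $O(u)$ extra vertices to serve on all days.

The \emph{ordinary} vertices are $s_p,v_p,t_p$ for $p\in\ZZ/3m\ZZ$, and
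$p$ is their \emph{position}. Let $d(x,y)\leq12u$ be the distance between
the positions of $x$ and $y$ on the cycle $\ZZ/3m\ZZ$. Let $\sigma$ be the
permutation of the ordinary vertices that subtracts $2$ from each index.
Put
\[
W:=100u,\qquad \eps_j:=(10m)^{j-u-2}\quad(0\leq j\leq u+2),\qquad
\eta:=\eps_0/(13u^2).
\]
Since $4m+10<10m$, we have
\begin{equation}\label{eq:scales}
2\eps_0+2(m+2)(\eps_1+\cdots+\eps_j)<\eps_{j+1}\leq1
\qquad(0\leq j\leq u+1).
\end{equation}

For a \emph{day} $k\in[u]$, a \emph{round} $\rho\in[u]$, and an \emph{arc}
$c\in\{0,1,2\}$, the \emph{train} $(k,\rho,c)$ is the sequence of the
$m+2$ calls between consecutive vertices of
\begin{equation}\label{eq:train}
s_{b-\rho},\ v_b,\ v_{b+1},\ \ldots,\ v_{b+m},\ t_{b+m+\rho},
\qquad\text{where } b:=cm-2k,
\end{equation}
made from left to right. Its call between $x$ and $y$ has weight
$d(x,y)+\eps_\rho$, and we call $\eps_\rho$ the \emph{surcharge} of this
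call.

The following objects are defined separately for each arc $c$, which we
suppress from the notation. Let $X$ be the set of ordinary vertices with
position $cm-3u+h$ for some $0\leq h\leq12u$, and call $h=h(x)$ the
\emph{height} of such a vertex $x$. Thus $d(x,y)=|h(x)-h(y)|$ on $X$. Put
\begin{align*}
Y^+&:=\{v_{cm+i}\mid -u\leq i\leq m+u\}\cup\{t_{cm+m+\rho}\mid\rho\in[u]\},\\
Y^-&:=\{v_{cm+i}\mid -u\leq i\leq m+u\}\cup\{s_{cm-\rho}\mid\rho\in[u]\}.
\end{align*}
For $x\in Y^+\cup Y^-$ and $0\leq k\leq u$ we have $\sigma^kx\in X$ and
$h(\sigma^kx)=h(x)-2k$. The \emph{monitors} of the arc are new vertices
$q_x$ for $x\in Y^+$, $r_x$ for $x\in Y^-$, and $z_k,z_k'$ for $k\in[u]$.
Altogether we now have $9m+3(24u+2)=144u+6$ vertices.

The word $w_0$ consists of the days $k=1,\ldots,u$ in this order, and day
$k$ has the following three parts. We abbreviate $p:=h(\sigma^kx)$.
\begin{itemize}
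\item In the \emph{morning}, for each arc and each $x\in Y^+$ in turn, we
make the two calls
\begin{equation}\label{eq:morning}
C_{q_x,\sigma^kx}(W+p+\eta k^2),\quad\text{then}\quad
C_{\sigma^kx,z_k}(W-p+\eta kp).
\end{equation}
\item Next we run the trains $(k,\rho,c)$, in the lexicographic order of
$(\rho,c)$.
\item In the \emph{evening}, for each arc and each $x\in Y^-$ in turn, we
make the two calls
\begin{equation}\label{eq:evening}
C_{z'_k,\sigma^kx}(W+p+\eta kp),\quad\text{then}\quad
C_{\sigma^kx,r_x}(W-p+\eta k^2).
\end{equation}
\end{itemize}
Note that $\eta(k^2+kp)\leq\eps_0$. Let $A$ be the product of $w_0$.

A \emph{walk} is like a route in $w_0$, but without any condition on the
times. We record three properties of the construction.
\begin{itemize}
\item[(S1)] A call involving a monitor has weight at least $88u$, and its
other participant is ordinary.
\item[(S2)] A walk from $x$ to $y$ along train calls costs at least
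$d(x,y)$ plus the sum of its surcharges. If it costs less than $d(x,y)+1$,
and $d(x,y)<12u$, then its position moves strictly monotonically along the
shorter way around the cycle.
\item[(S3)] Each vertex $s_p$ or $t_p$ is in at most one train call per
day. If the train $(k,\rho,c)$ runs from $s$ to $t$, then the train calls
of $s$ before day $k$ and those of $t$ after day $k$ have surcharge at
least $\eps_{\rho+2}$.
\end{itemize}
For (S2), use that $d$ is a positive integer on each train call and that
the cycle has length $24u$. For (S3), note that trains on different arcs
have different starts and different ends, since $3u<m$. On day $k'$ the
vertex $s$ can therefore only start round $\rho+2(k-k')$, and $t$ can only
end round $\rho+2(k'-k)$. By (S1) and (S2) we have $A(x,y)\geq d(x,y)$ for
all ordinary $x,y$.

Fix an arc. A \emph{$\rho$-descent} on day $k$ is a route in $w_0$ that
stays in $X$, uses only train calls from rounds $1,\ldots,\rho$ of day
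$k$, and lowers the height in every hop. Since $\sigma$ maps the trains of
one day to those of the next, for $x\in Y^+$ and $y\in Y^-$ the existence
of a $\rho$-descent from $\sigma^kx$ to $\sigma^ky$ on day $k$ does not
depend on $k$.

\begin{lm}\label{lm:entries}
Let the train $(k,\rho,c)$ run from $s$ to $t$, and take heights and
monitors for the arc $c$.
\begin{enumerate}
\item We have $A(s,z_k)\geq W-h(s)+\eps_{\rho+2}$ and
$A(z_k',t)\geq W+h(t)+\eps_{\rho+2}$.
\item If $s'$ is the start of a later train of day $k$, then
$A(s',t)\geq d(s',t)+\eps_{\rho+2}$.
\item Let $x\in Y^+$ and $y\in Y^-$ satisfy $\Delta:=h(x)-h(y)>0$. Then
$A(q_x,r_y)\geq2W+2\Delta$. If $A(q_x,r_y)<2W+2\Delta+\eps_{\rho+1}$, then
there is a $\rho$-descent from $\sigma^kx$ to $\sigma^ky$ on day $k$.
\end{enumerate}
\end{lm}

\begin{proof}
In (a), both bounds are below $2\cdot88u$, so by (S1) we need only
consider routes in $w_0$ with a single monitor hop. Such a route from $s$
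to $z_k$ ends on the morning of day $k$ with a hop from some
$x'\in\sigma^kY^+$. As $x'\neq s$, it begins with a train call of $s$
before day $k$. By (S2) and (S3) it costs at least
\[
d(s,x')+\eps_{\rho+2}+W-h(x')\geq W-h(s)+\eps_{\rho+2}.
\]
Similarly, such a route from $z_k'$ to $t$ begins on the evening of day
$k$ with a hop to some $y'\neq t$, and ends with a train call of $t$ after
day $k$. It costs at least
$W+h(y')+d(y',t)+\eps_{\rho+2}\geq W+h(t)+\eps_{\rho+2}$.

In (b) we need only consider routes along train calls. On day $k$ the
train call of $t$ precedes that of $s'$. Hence a route from $s'$ to $t$
begins before day $k$ or ends after day $k$. Since $s'$ starts a train in
a round $\rho'\geq\rho$, the bound follows from (S2) and (S3).

In (c) we have $\Delta\leq10u$, so the bounds are below $3\cdot88u$. We
need only consider routes that hop from $q_x$ to $\sigma^jx$ on the
morning of a day $j$, follow train calls to $\sigma^{j'}y$, and hop to
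$r_y$ on the evening of a day $j'\geq j$. Put
\[
\Delta':=h(\sigma^jx)-h(\sigma^{j'}y)=\Delta+2(j'-j).
\]
The two monitor hops cost at least $2W+\Delta'$, and the middle part costs
at least $\Delta'$. If the total is less than $2W+2\Delta+\eps_{\rho+1}$,
then $j'=j$ and the middle part costs less than $\Delta+\eps_{\rho+1}$. By
(S2) it is a $\rho$-descent on day $j$, and we rotate it to day $k$.
\end{proof}

When $k$ and $c$ are fixed, we write $v[i]:=v_{b+i}$ and $t[i]:=t_{b+i}$,
where $b=cm-2k$. We also put $x[a]:=v[a]$ for $1\leq a\leq m$, and
$x[a]:=t[a]$ for $m<a\leq m+u$.

\begin{lm}\label{lm:descents}
Let $y_{-1},y_0,\ldots,y_{m+1}$ be the vertices \eqref{eq:train} of the
train $(k,\rho,c)$. On day $k$ the following hold.
\begin{enumerate}
\item There is no $\rho$-descent from $v[i]$ to $y_{-1}$ with
$-u\leq i<0$, and none from $y_{m+1}$ to $v[i]$ with $m<i\leq m+u$.
\item If there is a $\rho$-descent from $x[a]$ to $y_i$, where
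$-1\leq i\leq m$, then $a-i\leq\rho$.
\end{enumerate}
\end{lm}

\begin{proof}
On day $k$ the only train call of $y_{-1}$ is with $v[0]$, and the only
one of $y_{m+1}$ is with $v[m]$. This proves (a).

By (S3), the interior vertices of a descent are of the form $v_p$. So the
descent in (b) uses only trains of the arc $c$. Each train makes its calls
in ascending order, hence the rounds of successive hops increase strictly.
If $a\leq m$, then there are $a-i$ hops. If $a>m$, then there are $m+1-i$
hops, the first of which is in round $a-m$. In both cases the round of the
last hop is at least $a-i$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

Now let $w=(M_1,\ldots,M_\ell)$ be an arbitrary word with product $A$. For
each train, choose an optimal route $P_{k,\rho,c}$ in $w$ from its start
to its end. For each arc and each day $k$, choose optimal routes $Q_{k,x}$
from $q_x$ to $z_k$ for $x\in Y^+$, and $R_{k,x}$ from $z_k'$ to $r_x$ for
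$x\in Y^-$. We first locate these routes, and then order them in time.

\begin{lm}\label{lm:where}
Fix a day $k$ and an arc $c$.
\begin{enumerate}
\item The route $P_{k,\rho,c}$ lies in $X$, its heights increase strictly,
and its interior vertices are of the form $v_p$. Any segment of it, say
from $x$ to $y$, costs at most $h(y)-h(x)+(m+2)\eps_\rho$.
\item The route $Q_{k,x}$ is $q_x\to\sigma^kx\to z_k$, and $R_{k,x}$ is
$z_k'\to\sigma^kx\to r_x$. In both cases the first hop costs at most
$W+p+\eps_0$ and the second at most $W-p+\eps_0$, where $p=h(\sigma^kx)$.
\end{enumerate}
\end{lm}

\begin{proof}
Each hop in $w$ can be replaced by a route in $w_0$ with the same ends and
no larger cost. This turns a route in $w$ into a walk, of no larger cost,
that visits the vertices of the route in order.

In (a), let $s$ and $t$ be the ends of the train. The walk costs at most
$A(s,t)\leq d(s,t)+(m+2)\eps_\rho$, and $d(s,t)=m+2\rho<12u$. By (S1),
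(S2), and \eqref{eq:scales}, it uses only train calls and raises the
height in every step. No such step enters a vertex $s_p$ or leaves a
vertex $t_p$. The bound on segments follows from the bound on the total,
because every hop costs at least the height that it gains.

In (b), we have $A(q_x,z_k)\leq\gamma:=2W+\eta(k^2+kp)\leq2W+\eps_0$.
Consider any walk from $q_x$ to $z_k$ of cost at most $\gamma$. By (S1) it
steps to some $\sigma^jx$, follows train calls to some $x'$, and steps to
$z_k$. The first and last step together cost at least
$2W-d(\sigma^jx,x')$. If the walk contained a train call, then by (S2) it
would cost at least $2W+\eps_1$. So $x'=\sigma^jx$, and the cost is
\[
2W+\eta\bigl(j^2+k(h(x)-2j)\bigr)=\gamma+\eta(j-k)^2 .
\]
Thus $j=k$, and the only such walk consists of the two calls
\eqref{eq:morning}. Its reverse is not a route in $w_0$, so
$A(z_k,q_x)>\gamma$. By Lemma~\ref{lm:routes}(b), the route $Q_{k,x}$ is
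not a single hop. Hence it is $q_x\to\sigma^kx\to z_k$. Its hops cost at
least the two weights in \eqref{eq:morning}, and therefore exactly these.
The same argument applies to $R_{k,x}$ and \eqref{eq:evening}.
\end{proof}

\begin{lm}\label{lm:when}
Let $P=P_{k,\rho,c}$.
\begin{enumerate}
\item If $P$ visits $\sigma^kx$ with $x\in Y^+$, then
$Q_{k,x}\prec_{\sigma^kx}P$. If $P$ visits $\sigma^ky$ with $y\in Y^-$,
then $P\prec_{\sigma^ky}R_{k,y}$.
\item Suppose that $P'=P_{k,\rho+1,c}$ and that $v$ is an interior vertex
of both $P$ and $P'$. Then $P\prec_vP'$. The same holds if $P'$ is the
route for the train that directly follows $(k,\rho,c)$ on day $k$, and
both routes visit $v=v_{cm-2k+m}$.
\item For the arc $0$ and $k<u$ we have $R_{k,v_0}\prec_vQ_{k+1,v_2}$,
where $v=v_{-2k}$.
\end{enumerate}
\end{lm}

\begin{proof}
Each part follows from Lemma~\ref{lm:routes}(c), by comparing the costs in
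Lemma~\ref{lm:where} with the entries in Lemma~\ref{lm:entries} by means
of \eqref{eq:scales}. Let $P$ run from $s$ to $t$.

For (a), the route $P$ up to $\sigma^kx$ and the last hop of $Q_{k,x}$
together cost at most $W-h(s)+\eps_0+(m+2)\eps_\rho<A(s,z_k)$. The first
hop of $R_{k,y}$ and the route $P$ from $\sigma^ky$ onwards together cost
at most $W+h(t)+\eps_0+(m+2)\eps_\rho<A(z_k',t)$.

For (b), let $P'$ start at $s'$. In both cases $d(s',v)+d(v,t)=d(s',t)$,
and the round of $P'$ is at most $\rho+1$. So $P'$ up to $v$ and $P$ from
$v$ onwards together cost at most
$d(s',t)+2(m+2)\eps_{\rho+1}<A(s',t)$.

For (c), note that $v=\sigma^kv_0=\sigma^{k+1}v_2$. The first hop of
$Q_{k+1,v_2}$ and the last hop of $R_{k,v_0}$ together cost at most
$2W+2\eps_0<2W+4\leq A(q_{v_2},r_{v_0})$.
\end{proof}

\begin{prop}\label{prop:rigid}
The vertex sequence of $P_{k,\rho,c}$ is exactly \eqref{eq:train}.
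\end{prop}

\begin{proof}
Fix $k$ and $c$, write $P_\rho:=P_{k,\rho,c}$, and use induction on
$\rho$. Call a non-empty route in $w$ \emph{backward} if it consists of
reversed hops of $P_1,\ldots,P_\rho$, at most one from each. We claim:
\begin{itemize}
\item[$(*)$] If $x\in Y^+$, $y\in Y^-$, and $w$ has a backward route from
$\sigma^kx$ to $\sigma^ky$, then $w_0$ has a $\rho$-descent from
$\sigma^kx$ to $\sigma^ky$ on day $k$.
\end{itemize}
Indeed, the backward route starts at a time when some $P_j$ arrives at
$\sigma^kx$, and it ends at a time when some $P_{j'}$ leaves $\sigma^ky$.
By Lemma~\ref{lm:when}(a) we may put the first hop of $Q_{k,x}$ before it
and the last hop of $R_{k,y}$ after it. With $\Delta:=h(x)-h(y)>0$,
Lemma~\ref{lm:where} and \eqref{eq:scales} give
\[
A(q_x,r_y)\leq2W+2\Delta+2\eps_0+(m+2)(\eps_1+\cdots+\eps_\rho)
<2W+2\Delta+\eps_{\rho+1}.
\]
Now $(*)$ follows from Lemma~\ref{lm:entries}(c).

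Let $y_{-1},\ldots,y_{m+1}$ be the vertices \eqref{eq:train}. By
Lemma~\ref{lm:where}(a), the interior vertices of $P_\rho$ are vertices
$v[i]$ with $-\rho<i<m+\rho$, in increasing order. Apply $(*)$ to the
reverse of the first hop of $P_\rho$, and to the reverse of its last hop.
Lemma~\ref{lm:descents}(a) then shows that $0\leq i\leq m$ for all these
vertices. So $P_\rho$ follows a subsequence of $y_{-1},\ldots,y_{m+1}$.

Suppose that it has a hop $y_i\to y_j$ with $j\geq i+2$, and put
$a:=j+\rho-1$. We construct a backward route from $x[a]$ to $y_i$. If
$j=m+1$, then $x[a]=y_j$ and the reversed hop $y_j\to y_i$ will do.
Otherwise, start with that reversed hop, and for
\[
g=1,2,\ldots,\min\{\rho-1,\ m+1-j\}
\]
successively prepend the reverse of the hop by which $P_{\rho-g}$ leaves
$v[j+g-1]$. By induction, that hop exists. It goes to $v[j+g]$ if
$j+g\leq m$, and to $t[m+\rho-g]$ if $j+g=m+1$. The times are in the right
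order because, by Lemma~\ref{lm:when}(b), $P_{\rho-g}$ leaves $v[j+g-1]$
before $P_{\rho-g+1}$ arrives there. The resulting route starts at $v[a]$
if $a\leq m$, and at $t[a]$ otherwise, as required.

By $(*)$ there is a $\rho$-descent from $x[a]$ to $y_i$. But
$a-i\geq\rho+1$, which contradicts Lemma~\ref{lm:descents}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
By Proposition~\ref{prop:rigid}, the routes $P_{k,\rho,c}$ of day $k$
together contain $3mu$ hops of the form $v_p\to v_{p+1}$. List these in
the order of the corresponding calls of $w_0$. Their times in $w$ increase
strictly: within one route by optimality, and from one route to the next
by Lemma~\ref{lm:when}(b).

Let $\theta_k$ be the time of the second hop in the list, by which
$P_{k,1,0}$ arrives at $v_{2-2k}$. Let $\theta_k'$ be the time of hop
number $3m(u-1)+1$, by which $P_{k,u,0}$ leaves $v_{-2k}$. Then
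$[\theta_k,\theta_k']$ contains at least $3m(u-1)$ integers. For $k<u$ and
$v=v_{-2k}$, parts (a) and (c) of Lemma~\ref{lm:when} give
\[
P_{k,u,0}\prec_vR_{k,v_0}\prec_vQ_{k+1,v_2}\prec_vP_{k+1,1,0},
\]
so that $\theta_k'<\theta_{k+1}$. Hence $\ell\geq3mu(u-1)=24u^2(u-1)$.

This holds for every word with product $A\in G_n$. So
Lemma~\ref{lm:kappa} yields $24u^2(u-1)\leq\kappa(n)\leq\lambda(n)$.
Finally, $\lambda(n)\leq n^2(n-1)/2$ by \cite[Lemma 2.4]{BDF}.
\end{proof}

\section{Small cones}\label{sec:cones}

The \emph{local dimension} of $F_n$ at $B$ is the dimension of a
sufficiently small neighbourhood of $B$ in $F_n$. In any fan with support
$F_n$, it is the largest dimension of a cone containing $B$. So the local
dimensions that occur are exactly the dimensions of the maximal cones.
Call $B\in F_n$ \emph{positive} if its off-diagonal entries are positive.
Positive matrices are dense in $F_n$, and hence in $G_n$, since we may add
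a small constant to the off-diagonal entries of each metric factor.

\begin{prop}\label{prop:small}
For $n\geq2$ there is a positive matrix at which $F_n$ has local dimension
at most $12n$.
\end{prop}

\begin{proof}
We may assume that $n\geq26$, as otherwise $\binom n2\leq12n$. Put
$m:=n-3$, and name the vertices $0,1,\ldots,m+1$ and $*$. Put
$\alpha_j:=10m(m+1-j)$ and $\beta_i:=10mi$, and let
\[
A:=\bigodot_{j=1}^mC_{j,*}(\alpha_j)\odot\bigodot_{i=1}^mC_{i,i+1}(0)
\odot\bigodot_{i=1}^mC_{i-1,i}(1)\odot\bigodot_{i=1}^mC_{i,*}(\beta_i),
\]
where each of the four products is taken in increasing order. The
off-diagonal entries in the row and column of $*$ are at least $10m$.
Furthermore,
\begin{gather}
A(1,m+1)=0,\qquad A(0,m)\leq m,\qquad A(0,m+1)=\infty,\label{eq:up}\\
A(j,i)\geq1\ \text{ if } j\geq i+2,\qquad
A(j,i)\geq20m\ \text{ if } j\geq i+3,\label{eq:down}\\
A(j,i)=\alpha_j+\beta_i\ \text{ if } i,j\in[m]\text{ and } j\geq i+3.
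\label{eq:far}
\end{gather}
The infinite entry in \eqref{eq:up} arises because the only call of $m+1$
precedes the only call of $0$. A route with distinct vertices that avoids
$*$ can descend by at most one step in each of the two middle products,
and this gives \eqref{eq:down}. For \eqref{eq:far}, an optimal route from
$j$ to $i$ must pass through $*$, and does so once. If both hops at $*$
are in the first product, then it starts $j\to*\to j'$ with $j'>j$, and
cannot go on to reach $i$. If both are in the last product, then it ends
$i'\to*\to i$ with $i'<i$, and cannot have reached $i'$. What remains is
the route $j\to*\to i$ of cost $\alpha_j+\beta_i$.

Put $M:=10m^2$. Let $U$ be the set of $B\in F_n$ with $B(0,m+1)>nM$ and
with $|B(x,y)-A(x,y)|<\frac12$ whenever $A(x,y)$ is finite. This set is
open in $F_n$, and it contains positive matrices since $A\in G_n$. It
suffices to show that $\dim U\leq12n$.

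Write $B\in U$ as a product of calls, and delete the calls of weight more
than $M$. This decreases no entry and preserves the entries that are at
most $M$. There is now no route from $0$ to $m+1$, since an optimal one
would cost less than $nM$. Say that a remaining call is \emph{early} if
some route to $m+1$ begins with a hop along it, and \emph{late} otherwise.
A call that precedes an early call and shares a vertex with it is itself
early. Disjoint calls commute, so we may move all early calls to the
front, keeping the order within both groups. Let $E$ and $L$ be the
products of the early and the late calls. Then $E\odot L\geq B$ entrywise,
with equality at the entries of $B$ that are at most $M$. The vertex $0$
is in no early call, and $m+1$ is in no late call. By \eqref{eq:up} there
are therefore optimal routes $P$ from $1$ to $m+1$, along early calls and
of cost less than $\frac12$, and $P'$ from $0$ to $m$, along late calls
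and of cost less than $m+\frac12$.

Say that a call is \emph{cheap} if its weight is at most $2m$. Cheap calls
avoid $*$. By \eqref{eq:down} and Lemma~\ref{lm:routes}(b), a call of
weight less than $\frac12$ joins consecutive integers. So $P$ is
$1\to2\to\cdots\to m+1$. Also by \eqref{eq:down},
\begin{itemize}
\item[$(\dagger)$] no route of at most three cheap hops descends by $3$ or
more.
\end{itemize}
A cheap late call between $i$ and $j\geq i+2$ has $j\leq m$. Together with
the reversed hop $j+1\to j$ of $P$, it would violate $(\dagger)$. So $P'$
is $0\to1\to\cdots\to m$. A cheap early call between $i$ and $j\geq i+2$
has $i\geq1$. Together with the reversed hop $i\to i-1$ of $P'$, it would
violate $(\dagger)$ as well. The same two extensions rule out a route
$i+2\to i+1\to i$ along two cheap calls that are both late or both early.
Thus all cheap calls join consecutive integers, and within each group
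those on $\{i,i+1\}$ precede those on $\{i+1,i+2\}$. After merging
repeated calls, the product of the cheap calls takes the form
\[
\bigodot_{i=1}^mC_{i,i+1}(a_i)\odot\bigodot_{i=1}^mC_{i-1,i}(b_i).
\]
For $i,j\in[m]$ with $j\leq i+2$ we have $A(j,i)\leq1$, so $B(j,i)$ is an
entry of this product. These entries are therefore given by a fixed
piecewise linear function of $2m$ real parameters.

Next let $i,j\in[m]$ with $j\geq i+5$. As $B(j,i)\leq M$, there is a
vertex $x$ with $B(j,i)=E(j,x)+L(x,i)$. If $x\neq*$, then $x\geq i+3$ or
$x\leq j-3$. In the first case a segment of $P$ shows that
\[
B(i+3,i)\leq E(i+3,x)+L(x,i)<B(j,i)+\tfrac12 .
\]
In the second case a segment of $P'$ shows that
\[
B(j,j-3)\leq E(j,x)+L(x,j-3)<B(j,i)+m+\tfrac12 .
\]
Both are impossible, since by \eqref{eq:far} the entries $A(i+3,i)$ and
$A(j,j-3)$ exceed $A(j,i)$ by $10m(j-i-3)\geq20m$. Hence
$B(j,i)=E(j,*)+L(*,i)$, and these entries depend linearly on at most $2m$
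further parameters.

There remain fewer than $2m$ entries $B(j,i)$ with $i,j\in[m]$ and
$j-i\in\{3,4\}$, and $6m+6$ off-diagonal entries in the rows and columns
of $0$, $m+1$, and $*$. So $U$ lies in the image of a piecewise linear map
in at most $12m+6\leq12n$ variables.
\end{proof}

To reach the intermediate dimensions, we add vertices one at a time.

\begin{lm}\label{lm:extend}
Let $n\geq2$. If $F_n$ has local dimension $e$ at a positive matrix, then
$F_{n+1}$ has local dimension $e+n$ at some positive matrix.
\end{lm}

\begin{proof}
Let $B$ be the given matrix, and let $\delta$ and $T$ be its smallest and
largest off-diagonal entries. Extend $B$ to $B^+$ by a row and a column
whose off-diagonal entries equal $T$. Let $B'$ have zero diagonal and
differ from $B^+$ by less than $\delta/4$ in each entry. It suffices to
show that $B'\in F_{n+1}$ if and only if its upper left $n\times n$ block
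lies in $F_n$ and $B'(i,n+1)=B'(n+1,i)$ for all $i$.

For distinct $i,j\in[n]$ and any $k,l\in[n]$ we have
\begin{gather*}
B'(k,n+1)+B'(n+1,l)>2T-\delta/2>B'(i,j),\\
B'(i,j)+B'(k,n+1)>T+\delta/2>B'(l,n+1),
\end{gather*}
and the second inequality also holds for the transpose of $B'$.

Suppose that $B'$ is a product of metrics. By the first inequality,
optimal routes between vertices of $[n]$ avoid $n+1$. So the block is the
product of the restricted metrics. By the second, optimal routes to or
from $n+1$ are single hops, and Lemma~\ref{lm:routes}(b) gives the
required symmetry. Conversely, if the two conditions hold, then write the
block as a product of calls and append the calls $C_{i,n+1}(B'(i,n+1))$
for $i\in[n]$. By the same inequalities, the product is $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
For the lower bound we use the cut argument of \cite[Lemma 2.2]{BDF}. Take
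a point in the relative interior of a maximal cone, and write it as a
product of calls of finite weight. That relative interior is open in
$F_n$, so the product stays in it when the weights are slightly perturbed.
Let the weights range over a small open set on which they are distinct and
have a fixed order. The calls form a connected multigraph. Each of the
$n-1$ calls in its minimum spanning tree is the cheapest call across some
cut, so its weight equals the corresponding entry of the product. The
projection of the cone to these $n-1$ entries thus has non-empty interior.

Proposition~\ref{prop:small} gives a maximal cone of dimension at most
$12n$. For $2\leq k\leq n$ put $f(k):=\binom n2-\binom k2$. Applying
Proposition~\ref{prop:small} to $F_k$, and then Lemma~\ref{lm:extend}
repeatedly, we find a maximal cone of $F_n$ with dimension in
$[f(k),f(k)+12k]$. This also holds for $k=1$ with $f(1):=\binom n2$,
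because $\dim F_n=\binom n2$. Given $e$, take the largest $k\leq n$ with
$f(k)\geq e$. Since $f(n)=0$ and $f(k)-f(k+1)=k$, we have $f(k)\leq e+n$,
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trop}]
We use two known facts. First, $G_n\subseteq\Trop(\Or_n)$
\cite[Proposition 7.3]{BDF}. Second, the tropicalisation of an irreducible
$e$-dimensional subvariety of a torus is a polyhedral complex that is pure
of dimension $e$ \cite{BG,MS}. Both components of $\Or_n$ have dimension
$\binom n2$, so $\Trop(\Or_n)\cap\RR^{n\times n}$ is pure of that
dimension.

Let $B$ be as in Proposition~\ref{prop:small}. As $12n<\binom n2$, there
are matrices $B'\in\Trop(\Or_n)\setminus G_n$ arbitrarily close to $B$.
Take one with positive off-diagonal entries. Since $\sum_jx_{ij}^2=1$ on
$\Or_n$, the minimum of $0,2B'(i,1),\ldots,2B'(i,n)$ is attained at least
twice, and this forces $B'(i,i)=0$. So $B'$ is non-negative. No
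non-trivial row permutation of $B'$ has zero diagonal, hence no row
permutation of $B'$ lies in $G_n$.
\end{proof}

\section{Open questions}\label{sec:open}

Our theorems determine orders of growth, but not the constants. In
Theorem~\ref{thm:length} the two leading coefficients are $1/124416$ and
$1/2$.

\begin{que}
Do $\kappa(n)/n^3$ and $\lambda(n)/n^3$ converge, and if so, are the
limits equal?
\end{que}

By \cite{BDF} and Theorem~\ref{thm:cones}, purity first fails for some $n$
with $6\leq n\leq26$.

\begin{que}
What is this $n$? What is the exact minimal dimension of a maximal cone of
$F_n$?
\end{que}

Connectedness in codimension one, also conjectured in \cite{BDF}, can
still be asked of the top-dimensional part of the fan.

\begin{que}
Is the union of the $\binom n2$-dimensional cones of $F_n$ connected in
codimension one?
\end{que}

\begin{thebibliography}{9}

\bibitem{AF}
K.~Axiotis and D.~Fotakis,
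\emph{On the size and the approximability of minimum temporally connected
subgraphs}, arXiv:1602.06411.

\bibitem{BG}
R.~Bieri and J.~R.~J.~Groves,
\emph{The geometry of the set of characters induced by valuations},
J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{BDGLR}
D.~Bil\`o, G.~D'Angelo, L.~Gual\`a, S.~Leucci, and M.~Rossi,
\emph{Sparse temporal spanners with low stretch}, arXiv:2206.11113.

\bibitem{BDF}
A.~E.~Brouwer, J.~Draisma, and B.~J.~Frenk,
\emph{Lossy gossip and composition of metrics},
Discrete Comput. Geom. 53 (2015), 890--913; arXiv:1405.5979, whose
numbering we follow.

\bibitem{CMV}
J.~Cauvi, N.~Morawietz, and L.~Viennot,
\emph{Foremost, fastest, shortest: temporal graph realization under
various path metrics}, arXiv:2510.01702.

\bibitem{EMM}
T.~Erlebach, O.~Michail, and N.~Morawietz,
\emph{Recognizing and realizing temporal reachability graphs},
arXiv:2503.15771.

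\bibitem{FJK}
P.~Fenner, M.~Johnson, and M.~Kambites,
\emph{NP-completeness in the gossip monoid}, arXiv:1606.01026.

\bibitem{MS}
D.~Maclagan and B.~Sturmfels,
\emph{Introduction to Tropical Geometry},
Graduate Studies in Mathematics 161, American Mathematical Society, 2015.

\end{thebibliography}

\end{document}
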